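# Exact contraction rates for Gaussian priors in non-commuting linear inverse problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agapiou, Larsson and Stuart proved posterior contraction rates for linear inverse problems in which the prior covariance does not commute with the forward operator. Their rates saturate at smoothness $\Delta+1$, while the commuting rates saturate at $2\Delta$, and they asked whether their results can be improved. We determine the exact rate for every true solution and attain it with a data-driven prior scale, without logarithmic loss. No empirical or hierarchical choice of scale does better. We give a necessary and sufficient condition for the commuting rates to hold up to $2\Delta$, and we classify all the ways in which the rate exponent can depend on smoothness.

## 1. Introduction

### 1.1 Setting

Let $X$ be a real Hilbert space with orthonormal basis $(\phi_k)_{k\ge1}$, and write $u_k=\langle u,\phi_k\rangle$. Let $1\le\nu_1\le\nu_2\le\cdots$ with $\sum\nu_k^{-2}<\infty$. Put $L\phi_k=\nu_k\phi_k$ and $C_0=L^{-2}$. The Hilbert scale $X^t$ has norms $\|u\|_t=\|L^tu\|$.

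We observe
$$y=Ku^\dagger+n^{-1/2}\xi,$$
where $K$ maps $X$ to a separable Hilbert space and $\xi$ is white noise. The model of [1], with forward operator $A^{-1}$ and noise covariance $C_1$, takes this form with $K=C_1^{-1/2}A^{-1}$.

The prior is $N(0,\tau^2C_0)$. With $\lambda=1/(n\tau^2)$, the posterior is [1, 9, 11]
$$\mu_\lambda=N(m_\lambda,n^{-1}B_\lambda^{-1}),\qquad B_\lambda=K^*K+\lambda L^2,\qquad m_\lambda=B_\lambda^{-1}K^*y .$$

A *tuned posterior* is any mixture $\Pi_n=\int\mu_\lambda\,\pi_n(d\lambda\mid y)$, where $\pi_n$ is a probability kernel. This covers deterministic, empirical Bayes and hierarchical Bayes choices of $\tau$. It *contracts at rate* $\varepsilon_n$ if $\mathbb E\,\Pi_n(\|u-u^\dagger\|\ge M_n\varepsilon_n)\to0$ whenever $M_n\to\infty$.

Our basic assumption is the link condition
$$c_-\sum_k\psi_k^2u_k^2\le\|Ku\|^2\le c_+\sum_k\psi_k^2u_k^2, \tag{L}$$
where $(\psi_k)$ is positive and nonincreasing and $0<c_-\le1\le c_+$. The *power case* is (L) with
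$$\psi_k=\nu_k^{-a},\quad a>0,\qquad \nu_k\asymp k^{1/(2s)},\quad 0<s<1. \tag{P}$$
In this case put
$$\Delta=a+1,\qquad e(t)=\frac{t}{2(t+a+s)}.$$
The minimax rate over balls of $X^\gamma$ is $n^{-e(\gamma)}$. In the notation of [1], $A^{-1}\simeq C_0^\ell$, $C_1\simeq C_0^\beta$, $a=2\ell-\beta$ and $s=s_0$. The case $a\le0$ is treated in Proposition 9.

### 1.2 Previous results

* For commuting operators, Knapik, van der Vaart and van Zanten [9] obtain the rate $n^{-e(\min(\gamma,2\Delta))}$ for $u^\dagger\in X^\gamma$, $\gamma>0$.
* Without commutativity, [1, Theorem 2.3] gives $n^{-e(\min(\gamma,\Delta+1))+\varepsilon}$ for $\gamma\ge1$. It uses the seven hypotheses of [1, Assumption 3.1], and $\tau$ depends on $\gamma$. About the gap with [9], the authors write: "It is not known if our results can be improved."
* Mathé [11] obtains $n^{-e(\gamma)}$ for $0<\gamma\le\Delta$ from the link condition. For larger $\gamma$ he assumes a two-sided lifting condition, $\|(C_0^{1/2}K^*KC_0^{1/2})^{q/2}u\|\asymp\|u\|_{-q\Delta}$ with $q>1$. He treats non-power links under operator concavity assumptions.
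* The bias estimate for $\gamma\le\Delta+1$ goes back to Natterer [13]. We do not regard the non-adaptive upper bound in that range as new.
* Gugushvili, van der Vaart and Yan [6] obtain near-optimal adaptive rates under the link condition, for random series priors and Gaussian mixtures. Jia, Peng and Gao [7] treat empirical Bayes under further operator assumptions and self-similarity, with a loss in the rate. Lin, Lu and Mathé [10] prove oracle-type bounds in the commuting setting.

Related work treats Hilbert-space-valued noise [4], pseudodifferential operators [8] and truncated priors [2]. To our knowledge, the true rate for $\gamma>\Delta+1$ has been determined neither under the link condition nor under the hypotheses of [1].

### 1.3 New results

Define
$$\rho_n(u)^2=\inf_{\lambda>0,\ w\in X}\Big\{\|u-C_0K^*Kw\|^2+\lambda^2\|w\|^2+\frac1n\sum_k\frac1{\psi_k^2+\lambda\nu_k^2}\Big\}.$$

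**Theorem 1 (exact rate).** Assume (L). The following hold with constants independent of $n$ and of $u^\dagger\in X$.

(a) $\inf_\lambda\mathbb E\int\|u-u^\dagger\|^2\mu_\lambda(du)\asymp\rho_n(u^\dagger)^2$.

(b) There is $c=c(c_-,c_+)>0$ such that every tuned posterior satisfies
$$\mathbb E\,\Pi_n\big(\|u-u^\dagger\|\ge c\rho_n(u^\dagger)\big)\ge\tfrac1{16}.$$

(c) If $\psi_k\asymp k^{-p}$ for some $p\ge0$, as holds under (P), there is a data-driven $\hat\lambda$ with
$$\mathbb E\int\|u-u^\dagger\|^2\mu_{\hat\lambda}(du)\lesssim\rho_n(u^\dagger)^2+n^{-1}.$$

Consequently, in the setting of (c) and for $u^\dagger\neq0$, some tuned posterior contracts at rate $\varepsilon_n$ if and only if $\rho_n(u^\dagger)=O(\varepsilon_n)$. In that case $\mu_{\hat\lambda}$ does so.

Under (P), define the *rate profile*
$$g(\gamma)=\sup\Big\{t>0:\ \sup_{\|u\|_\gamma\le1}\rho_n(u)=O(n^{-e(t)})\Big\}.$$
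By Theorem 1, $e(g(\gamma))$ is the optimal contraction exponent on $X^\gamma$.

The operator $KL^a$ extends to a bounded operator $W$ on $X$. Put $G=W^*W$, so that
$$K^*K=L^{-a}GL^{-a},\qquad c_-\le G\le c_+ .$$

**Theorem 2 (formula for the rate).** Assume (P).

(a) For $0<\gamma\le\Delta+1$ we have $g(\gamma)=\gamma$, and the supremum defining $g$ is attained. For $r\ge0$,
$$g(\Delta+1+r)=\Delta+1+f_K(r),\qquad f_K(r):=\sup\{t\in[0,a]:G^{-1}X^r\subset X^t\}.$$
If the supremum defining $f_K(r)$ is attained, so is the one defining $g$.

(b) For every $t>g(\gamma)$ there is a fixed $u^\dagger\in X^\gamma$ at which no tuned posterior contracts at rate $n^{-e(t)}$.

(c) The bound $\sup_{\|u\|_\gamma\le1}\rho_n(u)=O(n^{-e(\gamma)})$ holds for all $0<\gamma\le2\Delta$ if and only if
$$\operatorname{Ran}C_0^{a}\subset\operatorname{Ran}K^*K .$$

Call a function $g$ on $(0,\infty)$ *admissible* if it is concave, nondecreasing, and
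$$\min(\gamma,\Delta+1)\le g(\gamma)\le\min(\gamma,2\Delta).$$

**Theorem 3 (classification).** Fix $C_0$ and $a$ as in (P).

(a) The profiles of operators satisfying (P) are exactly the admissible functions.

(b) Suppose $\Delta>2s$, and fix $\ell,\beta\ge0$ with $2\ell-\beta=a$. Consider the problems that satisfy all of [1, Assumption 3.1] with $C_1=C_0^\beta$; white noise is the case $\beta=0$. Their profiles are exactly the admissible functions with $g(\gamma)=\gamma$ for some $\gamma>\Delta+1$.

This answers the question in [1]. For *every* problem in (b) and every $\gamma>\Delta+1$, the rate of [1] improves by a power of $n$. However, no improvement of the saturation point holds for all such problems at once, because $\min(\gamma,\Delta+1+\varepsilon)$ is a profile for each $\varepsilon\in(0,a]$. A saturation point need not even exist, since $g$ can be strictly increasing.

Section 6 gives applications. In particular, both worked examples of [1] attain the minimax rate on the whole range $0<\gamma\le2\Delta$.

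The proofs use some classical ideas. Describing the Tikhonov bias by converse theorems and K-functionals follows Neubauer [14] and Andreev [3]. The selection rule is of Goldenshluger–Lepski type [5]. The argument in §5.1 is in the spirit of Meyers [12].

We use standard interpolation in the scale $X^t$. The function $t\mapsto\|x\|_t$ is log-convex. An operator bounded from $X^{r_i}$ to $X^{t_i}$ with norm $M_i$, for $i=0,1$, is bounded between the intermediate spaces with norm at most $M_0^{1-\theta}M_1^\theta$.

## 2. Basic estimates

Assume (L). Put $F=K^*K$, $S=C_0F$ and $d_k=\psi_k^2+\lambda\nu_k^2$. Inverting the form inequalities given by (L) yields
$$c_+^{-1}\operatorname{diag}(d_k^{-1})\le B_\lambda^{-1}\le c_-^{-1}\operatorname{diag}(d_k^{-1}),\qquad T(\lambda):=\operatorname{tr}B_\lambda^{-1}\asymp\sum_kd_k^{-1}. \tag{1}$$
For $\lambda'<\lambda$ we have $B_{\lambda'}\le B_\lambda\le(\lambda/\lambda')B_{\lambda'}$ and $B_{\lambda'}\ne B_\lambda$. Hence $T$ is continuous and strictly decreasing. By (1), its range is $(0,\infty)$.

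Direct multiplication gives
$$E_\lambda:=I-B_\lambda^{-1}F=\lambda(S+\lambda)^{-1},\qquad B_\lambda^{-1}=(S+\lambda)^{-1}C_0,$$
and $E_\lambda u=\lambda B_\lambda^{-1}L^2u$ for $u\in X^2$.

Since $C_0K^*$ is Hilbert–Schmidt, $C_0K^*\xi$ is an $X$-valued Gaussian variable. Thus, simultaneously for all $\lambda$,
$$m_\lambda-u^\dagger=-E_\lambda u^\dagger+Z_\lambda,\qquad Z_\lambda=n^{-1/2}(S+\lambda)^{-1}C_0K^*\xi .$$
The covariance of $Z_\lambda$ is $n^{-1}B_\lambda^{-1}FB_\lambda^{-1}\le n^{-1}B_\lambda^{-1}$. Therefore
$$\mathbb E\int\|u-u^\dagger\|^2\mu_\lambda(du)\asymp\|E_\lambda u^\dagger\|^2+T(\lambda)/n. \tag{2}$$

The indices with $\lambda\nu_k^2\le\psi_k^2$ form an initial segment $\{1,\dots,N\}$, possibly empty. Put $\omega_k=\nu_k^2/\psi_k$.

**Lemma 4.** There is $\Gamma=\Gamma(c_-,c_+)\ge1$ such that
$$\|E_\lambda u\|^2\le\Gamma^2\Big(\sum_{k\le N}(\omega_k/\omega_N)^2u_k^2+\sum_{k>N}u_k^2\Big).$$
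In particular, $\|E_\lambda\|\le\Gamma$.

*Proof.* Let $\delta=\min_jd_j$. For any $k$, we have $d_j\ge\psi_k^2$ when $j\le k$, and $d_j\ge\lambda\nu_k^2$ when $j\ge k$. Taking $k=N+1$ and $k=N$ gives
$$\delta\ge\psi_{N+1}^2,\qquad\text{and}\qquad\delta\ge\lambda\nu_N^2\ \text{ if }N\ge1. \tag{3}$$

Let $P$ project onto the first $N$ coordinates and let $Q=I-P$. Then
$$E_\lambda u=\lambda B_\lambda^{-1}L^2Pu+Qu-B_\lambda^{-1}K^*KQu .$$
We have $\|B_\lambda^{-1/2}\|^2\le(c_-\delta)^{-1}$, and $\|B_\lambda^{-1/2}K^*\|\le1$ because $F\le B_\lambda$. By (L) and (3), the last term has squared norm at most $(c_+/c_-)\|Qu\|^2$.

By (1), the first term has squared norm at most
$$\frac{\lambda^2}{c_-^2\delta}\sum_{k\le N}\omega_k^2u_k^2 .$$
Finally, if $N\ge1$, then $\lambda^2/\delta\le\lambda/\nu_N^2\le\psi_N^2/\nu_N^4=\omega_N^{-2}$. ∎

**Lemma 5.** For $\lambda'\le\lambda$,
$$\|E_{\lambda'}u\|\le\Gamma\|E_\lambda u\|,\qquad\|Z_\lambda\|\le(1+\Gamma)\|Z_{\lambda'}\|. \tag{4}$$
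Moreover,
$$\rho_n(u)^2\asymp\inf_\lambda\{\|E_\lambda u\|^2+T(\lambda)/n\}. \tag{5}$$

*Proof.* With $\theta=\lambda'/\lambda$, the resolvent identity gives
$$E_{\lambda'}=[\theta+(1-\theta)E_{\lambda'}]E_\lambda,\qquad Z_\lambda=[I-(1-\theta)E_\lambda]Z_{\lambda'} .$$
This proves (4).

Since $E_\lambda S=\lambda(I-E_\lambda)$, every $w\in X$ satisfies
$$\|E_\lambda u\|\le\Gamma\|u-Sw\|+(1+\Gamma)\lambda\|w\|.$$
For $w=(S+\lambda)^{-1}u$ we have $u-Sw=\lambda w=E_\lambda u$. Hence
$$\|E_\lambda u\|^2\asymp\inf_w\{\|u-Sw\|^2+\lambda^2\|w\|^2\},$$
and (5) follows from (1). ∎

## 3. Proof of Theorem 1

**(a)** Combine (2) and (5).

**(b)** Let $\bar\rho^2$ be the infimum in (5) at $u^\dagger$. We may assume $\bar\rho>0$. Put $\vartheta=1/(4(1+\Gamma))$ and choose $\lambda_*$ with $T(\lambda_*)/n=\vartheta^2\bar\rho^2$. By Markov's inequality, the event $\Omega=\{\|Z_{\lambda_*}\|\le2\vartheta\bar\rho\}$ has probability at least $3/4$.

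We claim that on $\Omega$, for all $\lambda$,
$$\int\|u-u^\dagger\|^2\mu_\lambda(du)=\|m_\lambda-u^\dagger\|^2+T(\lambda)/n\ge\vartheta^2\bar\rho^2 .$$
For $\lambda\le\lambda_*$ the second summand suffices. For $\lambda\ge\lambda_*$, the definition of $\bar\rho$ gives $\|E_\lambda u^\dagger\|\ge(1-\vartheta^2)^{1/2}\bar\rho\ge3\bar\rho/4$, while (4) gives $\|Z_\lambda\|\le\bar\rho/2$. So $\|m_\lambda-u^\dagger\|\ge\bar\rho/4$, which proves the claim.

A Gaussian vector $V$ with mean $m$ and covariance $C$ satisfies
$$\operatorname{Var}\|V\|^2=2\operatorname{tr}C^2+4\langle Cm,m\rangle\le2(\mathbb E\|V\|^2)^2.$$
The Paley–Zygmund inequality therefore gives $\mathbb P(\|V\|^2\ge\frac12\mathbb E\|V\|^2)\ge1/12$. On $\Omega$ we obtain
$$\mu_\lambda\big(\|u-u^\dagger\|\ge\vartheta\bar\rho/\sqrt2\big)\ge1/12\quad\text{for all }\lambda.$$
Integrate against $\pi_n$ and take expectations.

**(c)** For $j\ge0$ define $\lambda_j$ by $T(\lambda_j)=2^j$. Write $m_j=m_{\lambda_j}$, $Z_j=Z_{\lambda_j}$, $\sigma_j^2=2^j/n$ and $b_j=\|E_{\lambda_j}u^\dagger\|$. Set
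$$V_j=\sigma_j+\sup_{i\ge j}\big(\|m_i-m_j\|-4\sigma_i\big)_+ .$$
Let $\hat\jmath$ be the smallest minimizer of $V_j$, and put $\hat\lambda=\lambda_{\hat\jmath}$.

We first bound $\zeta=\sup_j(\|Z_j\|-2\sigma_j)_+$. By (1) and (3),
$$\|B_\lambda^{-1}\|\lesssim(N+1)^{2p},\qquad T(\lambda)\gtrsim\sum_{k\le N}\psi_k^{-2}\gtrsim N^{2p+1}.$$
So the covariance of $Z_j$ has norm at most $v_j/n$, where $v_j=C2^{2pj/(2p+1)}$. Since $\mathbb E\|Z_j\|\le\sigma_j$, Gaussian concentration gives
$$\mathbb P(\|Z_j\|>\sigma_j+x)\le\exp(-nx^2/(2v_j)).$$
Thus
$$\mathbb E\zeta^2\le\sum_j\int_0^\infty2x\exp\Big(-\frac{n(\sigma_j^2+x^2)}{2v_j}\Big)dx=\frac2n\sum_jv_j\exp\Big(-\frac{2^j}{2v_j}\Big)\lesssim\frac1n .$$

By (4), $b_i\le\Gamma b_j$ for $i\ge j$, so
$$V_j\le\sigma_j+(1+\Gamma)b_j+2\zeta .$$
Hence $V_j$ is almost surely finite. As $V_j\ge\sigma_j\to\infty$, the minimizer $\hat\jmath$ exists.

By definition of $V_j$, we have $\|m_i-m_j\|\le4(V_i+V_j)$ for all $i,j$. Consequently, for every $j$,
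$$\sigma_{\hat\jmath}\le V_j,\qquad\|m_{\hat\jmath}-u^\dagger\|\le8V_j+b_j+2\sigma_j+\zeta .$$
It follows that
$$\mathbb E\int\|u-u^\dagger\|^2\mu_{\hat\lambda}(du)=\mathbb E\big(\|m_{\hat\jmath}-u^\dagger\|^2+\sigma_{\hat\jmath}^2\big)\lesssim\inf_j(b_j^2+\sigma_j^2)+n^{-1}.$$
Given $\lambda$, take the least $j\ge0$ with $2^j\ge T(\lambda)$. Then $\lambda_j\le\lambda$, so $b_j\le\Gamma\|E_\lambda u^\dagger\|$, and also $2^j\le1+2T(\lambda)$. Now (5) proves (c).

**The final assertion.** Part (b) shows that every contraction rate satisfies $\rho_n(u^\dagger)=O(\varepsilon_n)$. If $T(\lambda)\|F\|\le1/2$, then $\|E_\lambda u\|\ge\|u\|/2$. Hence $\rho_n(u)^2\gtrsim\min(\|u\|^2,n^{-1})$. For $u^\dagger\ne0$ the term $n^{-1}$ in (c) can therefore be absorbed, and Markov's inequality gives contraction at rate $\rho_n(u^\dagger)$. ∎

## 4. Proof of Theorem 2

Assume (P), and write $\lambda=h^{2\Delta}$. Then $N=\#\{k:h\nu_k\le1\}$. Splitting the sum in (1) at $N$ gives
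$$T(\lambda)\asymp\sum_k\min(\nu_k^{2a},h^{-2\Delta}\nu_k^{-2})\asymp h^{-2(a+s)},\qquad0<h\le1. \tag{6}$$

**Lemma 6.** Let $\mathcal U\subset X$ be bounded and $t>0$. Then $\sup_{\mathcal U}\rho_n=O(n^{-e(t)})$ if and only if $\sup_{u\in\mathcal U}\|E_\lambda u\|=O(h^t)$ as $h\to0$.

*Proof.* Let $h_n=n^{-1/(2(t+a+s))}$, so that $n^{-2e(t)}=h_n^{2t}=n^{-1}h_n^{-2(a+s)}$. For the "if" direction, take $h=h_n$ in (5).

Conversely, for each $u\in\mathcal U$ and large $n$, (5) provides $\lambda'$ with
$$\|E_{\lambda'}u\|\lesssim h_n^t,\qquad T(\lambda')\lesssim h_n^{-2(a+s)}.$$
By (6), $\lambda'\ge(ch_n)^{2\Delta}$ with $c>0$ independent of $u$ and $n$. By (4), $\|E_\lambda u\|\lesssim h_n^t$ whenever $h\le ch_n$. For small $h$, choose $n$ with $ch_{n+1}<h\le ch_n$ and use $h_{n+1}\asymp h_n$. ∎

### 4.1 The range $\gamma\le\Delta+1$

We have $\omega_k=\nu_k^{\Delta+1}$, and $\nu_N\asymp h^{-1}$ for small $h$. Lemma 4 therefore gives Natterer's bound $\|E_\lambda u\|\lesssim h^\gamma\|u\|_\gamma$ for $0<\gamma\le\Delta+1$.

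In the other direction,
$$\langle E_\lambda\phi_k,\phi_k\rangle\ge1-\|K\phi_k\|\,\|B_\lambda^{-1/2}\phi_k\|\ge1-C(h\nu_k)^{-\Delta}.$$
Choose $k$ with $h\nu_k\asymp1$ so large that the right side is at least $1/2$. Testing with $\nu_k^{-\gamma}\phi_k$ shows that $\|E_\lambda\|_{X^\gamma\to X}\gtrsim h^\gamma$. By Lemma 6,
$$g(\gamma)\le\gamma\quad\text{for all }\gamma>0, \tag{7}$$
with equality and attainment when $\gamma\le\Delta+1$.

### 4.2 The range $\gamma>\Delta+1$

Define $R_h=(G+(hL)^{2\Delta})^{-1}G$. The vector $R_hz\in X^{2\Delta}$ minimizes
$$\langle G(x-z),x-z\rangle+h^{2\Delta}\|x\|_\Delta^2\quad\text{over }x\in X^\Delta .$$
For $u\in X^{\Delta+1}$, put $z=G^{-1}L^{\Delta+1}u$. Then $B_\lambda L^aR_hz=L^{-a}Gz=L^2u$. Hence
$$\|E_\lambda u\|=h^{2\Delta}\|R_hz\|_a=h^{\Delta+1}\cdot h^a\|R_hz\|_a . \tag{8}$$

**Lemma 7.**

(i) For $0\le t\le a$ and $z\in X^t$,
$$\|z-R_hz\|+h^a\|R_hz\|_a\lesssim h^t\|z\|_t.$$

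(ii) Suppose $z\in X$, $t>0$, and $h^a\|R_hz\|_a=O(h^t)$ as $h\to0$. If $t<a$, then $z\in X^{t'}$ for all $t'<t$. If $t=a$, then $z\in X^a$. If $t>a$, then $z=0$.

*Proof.* (i) Let $P$ project onto the coordinates with $h\nu_k\le1$. Then $\|z-Pz\|\le h^t\|z\|_t$, and $h^q\|Pz\|_q\le h^t\|z\|_t$ for $q\ge t$. Comparing the minimizer with $Pz$ gives
$$\|R_hz-z\|+h^\Delta\|R_hz\|_\Delta\lesssim h^t\|z\|_t .$$
Thus $h^q\|R_hz-Pz\|_q\lesssim h^t\|z\|_t$ for $q=0$ and $q=\Delta$. By interpolation it holds for $q=a$. Adding the bound on $h^a\|Pz\|_a$ proves (i).

(ii) By (i) and density, $R_hz\to z$ in $X$ for every $z\in X$. This settles $t>a$, and Fatou's lemma settles $t=a$.

For $t<a$ we use the identity
$$D_h:=R_{h/2}z-R_hz=(1-2^{-2\Delta})(I-R_h)R_{h/2}z,$$
which is verified by applying $G+(hL)^{2\Delta}$ to both sides. Part (i) with exponent $a$ gives
$$\|D_h\|\lesssim h^a\|R_{h/2}z\|_a=O(h^t).$$
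By hypothesis, $\|D_h\|_a=O(h^{t-a})$. Interpolating, $\|D_h\|_{t'}=O(h^{t-t'})$ for $0\le t'<t$. So $(R_{2^{-j}}z)_j$ is Cauchy in $X^{t'}$, and its limit is $z$. ∎

We can now finish the proof of Theorem 2.

**(a)** Let $\gamma=\Delta+1+r$. Suppose $G^{-1}X^r\subset X^t$ with $t\in[0,a]$. By the closed graph theorem, $G^{-1}:X^r\to X^t$ is bounded. Equation (8) and Lemma 7(i) give
$$\|E_\lambda u\|\lesssim h^{\Delta+1+t}\|u\|_\gamma,$$
and Lemma 6 gives the rate $n^{-e(\Delta+1+t)}$.

Conversely, suppose this rate holds on the unit ball of $X^\gamma$ for some $t>0$. Lemma 6, (8) and Lemma 7(ii) show that $t\le a$ and that $G^{-1}X^r\subset X^{t'}$ for all $t'<t$. This proves the formula.

**(b)** If $t>g(\gamma)$, Lemma 6 gives $\sup_{h\le1}h^{-t}\|E_\lambda\|_{X^\gamma\to X}=\infty$. By the uniform boundedness principle, some $u^\dagger\in X^\gamma$ has $\|E_\lambda u^\dagger\|\neq O(h^t)$. Apply Lemma 6 to $\{u^\dagger\}$, and then Theorem 1(b).

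**(c)** By the endpoint case $t=a$ of Lemma 7, the minimax bound at $\gamma=2\Delta$ is equivalent to $G^{-1}X^a\subset X^a$. By interpolation, this inclusion implies $G^{-1}X^r\subset X^r$ for $0\le r\le a$, and hence the bound for all $\gamma\le2\Delta$.

Finally, $\operatorname{Ran}K^*K=L^{-a}GX^a$ and $\operatorname{Ran}C_0^a=L^{-a}X^a$. So $G^{-1}X^a\subset X^a$ is exactly the stated range inclusion. ∎

## 5. Proof of Theorem 3

The substitution $f(r)=g(\Delta+1+r)-\Delta-1$ identifies admissible functions with the concave nondecreasing functions $f$ on $[0,\infty)$ that satisfy $0\le f(r)\le\min(r,a)$.

We first spell out [1, Assumption 3.1] when $C_1=C_0^\beta$. The operator $A$ is self-adjoint and positive definite with bounded inverse. Items 1 and 2 hold by our assumptions on $\nu_k$ and $\Delta$. Item 3 is the link $\|Ku\|\asymp\|u\|_{-a}$. Items 4 and 5 are identities. Items 6 and 7 say that
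$$\|A^{-1}v\|_t\lesssim\|v\|_{t-2\ell}\qquad\text{for }t\in(\beta+s,\beta+1]\cup[-1,a]. \tag{9}$$

Let $J$ be the symmetric matrix $L^\ell A^{-1}L^\ell$ in the basis $(\phi_k)$, and put $\chi=\beta-\ell$. The inequality in (9) says that $J$ is bounded on $X^{t-\ell}$. Also,
$$W=L^\chi JL^{-\chi},\qquad|\chi|\le\ell,$$
where the inequality follows from $0\le\beta<2\ell$.

### 5.1 Necessity

By interpolation, the set of $(r,t)\in[0,\infty)\times[0,a]$ with $G^{-1}X^r\subset X^t$ is convex. It contains $(0,0)$ and is preserved when $r$ increases. Hence $f_K$ is concave, nondecreasing and nonnegative. By (7), $f_K(r)\le r$. So every profile is admissible.

Now assume (9). Taking $t=-1$ shows that $J$ is bounded on $X^{-1-\ell}$. By symmetry and interpolation, it is bounded on $X^t$ for $|t|\le1+\ell$. Thus $W$ is bounded on $X^1$ and $X^{-1}$, and $G=W^*W$ is bounded on $X^1$.

The operator $I-G/c_+$ has norm less than one on $X$ and is bounded on $X^1$. By interpolation, its norm on $X^r$ is less than one for all small $r>0$. The Neumann series shows that $G^{-1}$ is bounded on such $X^r$. Therefore $f_K(r)=r$ for small $r>0$.

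*Remark.* This strict improvement does not need two-sided eigenvalue asymptotics. The trace hypothesis of [1] gives $\nu_k\gtrsim k^{1/(2s)}$ for every $s>s_0$. That suffices for the upper bound in (6), and neither (8) nor Lemma 7 uses the growth of $\nu_k$. So the improved rate holds with a deterministic $\lambda$, for every $s>s_0$.

### 5.2 Construction of a prescribed profile

Let $f$ be concave and nondecreasing, with $0\le f(r)\le\min(r,a)$. For part (a) of the theorem take $\beta=0$ and $\ell=a/2$. We will couple low to high frequencies along finite chains, so that each chain enforces one linear upper bound on $f_K$.

**Step 1: lines.** Let $\mathcal L$ be the set of rational pairs $(\kappa,\sigma)\in(0,\infty)\times(0,1)$ such that
$$f(x)\le\kappa+\sigma(x-\kappa)\quad\text{for all }x\ge0. \tag{10}$$
It is nonempty because $f$ is bounded. We claim that if $f(r)<r$, then
$$\inf_{(\kappa,\sigma)\in\mathcal L}\{\kappa+\sigma(r-\kappa)\}=f(r). \tag{11}$$
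Indeed, a supporting line of $f$ at $r$ has nonnegative intercept and nonnegative slope. Its slope is less than one because $f(r)<r$. Increase the intercept and the slope slightly, to positive rationals $\epsilon$ and $\sigma<1$, and put $\kappa=\epsilon/(1-\sigma)$.

**Step 2: chains.** List the elements of $\mathcal L$ so that each occurs infinitely often. Let $C_*=\sup_k\nu_{k+1}/\nu_k<\infty$. For each entry $(\kappa,\sigma)$ in turn, put $R=\max(2,2^{1/\kappa})$ and construct indices $k_0<\dots<k_q$ as follows, writing $x_i=\nu_{k_i}$.

Choose $k_0$ beyond all earlier chains, with $\log_2x_0\ge1/\sigma$. Let $k_{i+1}$ be the least index with $\nu_{k_{i+1}}\ge Rx_i$. Stop at the last $q$ with $x_q\le x_0^{1/\sigma}$. Then
$$R\le\frac{x_{i+1}}{x_i}\le C_*R,\qquad x_q\le x_0^{1/\sigma}\le C_*Rx_q,\qquad q\le(\log_2x_0)^2. \tag{12}$$

**Step 3: the operator.** On each chain put
$$\theta_{ij}=\frac{\min(x_i,x_j)}{\max(x_i,x_j)},\qquad H_{ij}=\theta_{ij}^{|\chi|+\kappa}.$$
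Let $H$ be block diagonal with these blocks, and equal to the identity off the chains.

Put $\alpha_i=(x_{i-1}/x_i)^{|\chi|+\kappa}\le1/2$. A block of $H$ is the covariance matrix of the Gaussian Markov chain
$$V_0=\eta_0,\qquad V_i=\alpha_iV_{i-1}+(1-\alpha_i^2)^{1/2}\eta_i,$$
where the $\eta_i$ are independent standard normals. Its inverse therefore has the quadratic form
$$v_0^2+\sum_{i=1}^q\frac{(v_i-\alpha_iv_{i-1})^2}{1-\alpha_i^2}.$$
So $J:=H^{-1}$ is positive definite and tridiagonal on each chain, with $J_{ii}\le2$ and $|J_{i,i-1}|\le2\alpha_i$.

Define $A^{-1}=L^{-\ell}JL^{-\ell}$. This operator is bounded, self-adjoint, positive and injective. With $C_1=C_0^\beta$ we have $K=WL^{-a}$, where $W=L^\chi JL^{-\chi}$.

The blocks of $W$ are tridiagonal with entries bounded by $2$, so $W$ is bounded. Its blockwise inverse $U=L^\chi HL^{-\chi}$ satisfies
$$0\le U_{ij}\le\theta_{ij}^\kappa\le2^{-|i-j|},\qquad U_{ii}=1,\qquad\max(U_{ij},U_{ji})=\theta_{ij}^\kappa .$$
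By Schur's test, $U$ is bounded. Hence (P) holds.

We have $G^{-1}=UU^*$ and $\theta_{im}\theta_{mj}\le\theta_{ij}$. Therefore, on each chain,
$$\theta_{ij}^\kappa\le(G^{-1})_{ij}\le(q+1)\theta_{ij}^\kappa. \tag{13}$$

**Step 4: $f_K\ge f$.** We claim that on every chain
$$x_i^{f(r)}\theta_{ij}^\kappa x_j^{-r}\le1 .$$
If $i\le j$, this follows from $f(r)\le r$. If $i>j$, the left side is $x_i^{f(r)-\kappa}x_j^{\kappa-r}$, and there are two cases.

* For $r\le\kappa$, it is at most $x_i^{f(r)-r}\le1$.
* For $r>\kappa$, use $x_j\ge x_0\ge x_i^\sigma$. It is then at most $x_i^{f(r)-\kappa-\sigma(r-\kappa)}$, which is at most $1$ by (10).

Let $t=f(r)-\epsilon$ with $\epsilon>0$. By the claim and (13), each chain block of $L^tG^{-1}L^{-r}$ has norm at most $(q+1)^2x_0^{-\epsilon}$. By (12), this is bounded uniformly over all chains. Off the chains, the diagonal entries $\nu_k^{t-r}$ are at most one. Hence $G^{-1}X^r\subset X^t$, and so $f_K(r)\ge f(r)$.

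**Step 5: $f_K\le f$.** If $f(r)=r$, this follows from (7). Otherwise let $t>f(r)$. By (11), there is $(\kappa,\sigma)\in\mathcal L$ with $t>\kappa+\sigma(r-\kappa)$.

Consider the infinitely many chains carrying this pair. By (12) and (13), the $(q,0)$ entry of $L^tG^{-1}L^{-r}$ is at least
$$x_q^{t-\kappa}x_0^{\kappa-r}\asymp x_q^{\,t-\kappa-\sigma(r-\kappa)}\longrightarrow\infty .$$
Thus $G^{-1}X^r\not\subset X^t$. We conclude that $f_K=f$, which proves (a).

**Step 6: the hypotheses of [1].** Suppose $f(r_0)=r_0$ for some $r_0>0$. Evaluating (10) at $r_0$ gives $\kappa\ge r_0$ for every pair in $\mathcal L$. By (12), the ratios $x_{i+1}/x_i$ are then bounded uniformly over all chains.

Since $J$ is tridiagonal on chains with bounded entries, it is bounded on every $X^t$, uniformly for $t$ in compact sets. So (9) holds, which proves (b). ∎

## 6. Applications

### 6.1 The examples of Agapiou, Larsson and Stuart

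Let $A_0$ be the positive Dirichlet Laplacian on a smooth bounded domain in $\mathbb R^d$, $d\le3$. Take $C_0=A_0^{-2}$, up to a constant absorbed in $\tau$. Take $A=A_0+q_1$ with $0\le q_1\in W^{2,\infty}$. Then $s=d/4$, and $X^t=D(A_0^t)$ for $t\ge0$.

The link condition in both examples below is verified in [1, §8]. Multiplication by a $W^{2,\infty}$ function is bounded on $X^1=H^2\cap H_0^1$, and hence on $X^t$ for $0\le t\le1$.

*White noise.* Here $a=1$. If $u\in X^2$, then $Au\in X^1=D(A)$, so $u\in\operatorname{Ran}A^{-2}=\operatorname{Ran}K^*K$. Theorems 1(c) and 2(c) give, adaptively, the rate
$$n^{-2\gamma/(4\gamma+4+d)},\qquad0<\gamma\le4 .$$
The rate in [1] saturates at $\gamma=3$. For $d=1$, the best exponent rises from $6/17-\varepsilon$ to $8/21$, and this is optimal.

*Coloured noise.* Here $C_1=(A_0^{1/4}+q_2)^{-2}$ with $0\le q_2\in W^{4,\infty}$, and $a=3/4$. If $v=C_1^{1/2}x$, then $v=A_0^{-1/4}(x-q_2v)$. Iterating this identity shows that $C_1^{1/2}X^t\subset X^{t+1/4}$ for $0\le t\le3/4$.

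If $u\in X^{3/2}=\operatorname{Ran}C_0^a$, then $Au\in X^{1/2}$ and so $C_1Au\in X^1$. Thus $w=AC_1Au$ lies in $X$, and $K^*Kw=u$. We obtain the adaptive rate
$$n^{-2\gamma/(4\gamma+3+d)},\qquad0<\gamma\le7/2 .$$
The rate in [1] saturates at $\gamma=11/4$.

### 6.2 Intermediate saturation from a discontinuous noise level

On the circle, take $A=1-\partial_x^2$ and $C_0=A^{-1}$. Let $C_1$ be multiplication by a positive nonconstant step function $v$. Then $X^t=H^t$, $a=2$, and $G^{-1}$ is multiplication by $v$.

This multiplier is bounded on $H^t$ for $0\le t<1/2$, while $G^{-1}1=v\notin H^{1/2}$. Hence
$$g(\gamma)=\min(\gamma,9/2).$$
Saturation occurs strictly between $\Delta+1=4$ and $2\Delta=6$.

### 6.3 A prior without saturation

Theorem 1(c) places no upper restriction on the growth of $\nu_k$. One prior can therefore adapt to all Sobolev orders, without commutativity or logarithmic loss.

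**Corollary 8.** Suppose $\|Ku\|^2\asymp\sum k^{-2p}u_k^2$ with $p\ge0$, and take $\nu_k=2^k$. For every $b>0$, uniformly on bounded sets of the norm $(\sum k^{2b}u_k^2)^{1/2}$,
$$\mathbb E\int\|u-u^\dagger\|^2\mu_{\hat\lambda}(du)\lesssim n^{-2b/(2b+2p+1)} .$$

*Proof.* Take $\psi_k=k^{-p}$. Given $N\ge1$, put $\lambda=\psi_N^2/\nu_N^2$. For $k\le N$,
$$\omega_k/\omega_N\le4^{k-N}\lesssim(k/N)^b,$$
because $N/k\le1+N-k$. Lemma 4 gives $\|E_\lambda u^\dagger\|\lesssim N^{-b}$. By (1),
$$T(\lambda)\lesssim\sum_{k\le N}k^{2p}+N^{2p}\sum_{k>N}4^{N-k}\lesssim N^{2p+1}.$$
Choose $N\asymp n^{1/(2b+2p+1)}$, and apply (5) and Theorem 1(c). ∎

### 6.4 The remaining regime of [1]

When $b=\beta-2\ell\ge0$, [1, Theorem 2.3] gives the rate $n^{-t/(2(t+s))+\varepsilon}$ for $\gamma\ge1$, where $t=\min(\gamma-b,2\Delta)$. The following upper bound improves it by a power of $n$ whenever $b>0$. We do not prove a matching lower bound in this regime.

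**Proposition 9.** Suppose $\|Ku\|\asymp\|u\|_b$ with $b\ge0$, $\nu_k\asymp k^{1/(2s)}$, and $\Delta=1-b>s$. Let $u^\dagger\in X^\gamma$ with $\gamma>b$, and put $t=\min(\gamma-b,2\Delta)$. For a suitable deterministic $\lambda$, the posterior contracts in $X$ at rate
$$\varepsilon_n=\begin{cases}n^{-t/(2(t+s-b))},&b<s,\\(\log n/n)^{1/2},&b=s,\\n^{-1/2},&b>s.\end{cases}$$

*Proof.* Apply Section 2 in the space $X^b$, with orthonormal basis $\nu_k^{-b}\phi_k$. There (L) holds with $\psi_k=1$, and the prior variances $\tau^2\nu_k^{-2\Delta}$ are summable.

With $\lambda=h^{2\Delta}$, Lemma 4 bounds the bias in $X^b$, and hence in $X$, by $Ch^t\|u^\dagger\|_\gamma$. By (1), the variance of the mean and the posterior spread, measured in $X$, are at most
$$\frac Cn\sum_k\frac{\nu_k^{-2b}}{1+(h\nu_k)^{2\Delta}}.$$
In the three cases the sum is $O(h^{-2(s-b)})$, $O(\log(1/h))$ and $O(1)$, respectively. Take $h=n^{-1/(2(t+(s-b)_+))}$ and apply Markov's inequality. ∎
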